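# Powers of tight cycles at the sharp codegree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_r=(k-2)\ln r\big/\binom r{k-1}$. For fixed $k\ge3$ and large $r$, we determine the minimum codegree that forces a long $(r-k+1)$th power of a tight cycle in a $k$-uniform hypergraph on $n$ vertices. For odd $k$ the threshold is $(1-(2^{k-1}+o(1))p_r)n$. Just above it, the longest such cycle misses $\Theta(r^{-(k+1)/2}\ln r)\,n$ vertices in the worst case, and just below it all such cycles may be short. For even $k$ the threshold is $(1-(1+o(1))p_r)n$, and the cycle can be taken to be Hamiltonian.

## 1. Introduction

### 1.1 Powers of tight cycles

Pósa and Seymour conjectured that every $n$-vertex graph of minimum degree at least $(1-1/r)n$ contains the $(r-1)$th power of a Hamilton cycle. Komlós, Sárközy and Szemerédi [9] proved this for large $n$. We study the corresponding question for $k$-uniform hypergraphs, or *$k$-graphs*.

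The *minimum codegree* $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a set of $k-1$ vertices. A *$K_r$-cycle* is a cyclic sequence of distinct vertices in which any $r$ consecutive vertices span a clique. Thus it is the $(r-k+1)$th power of a tight cycle. We define *$K_r$-paths* in the same way.

Rödl, Ruciński and Szemerédi [17] showed that codegree $(1/2+o(1))n$ forces a spanning $K_k$-cycle. For $(k,r)=(3,4)$, Bedenknecht and Reiher [3] obtained the constant $4/5$, which Bandyopadhyay, Lo and Mycroft [2] lowered to $7/9$. For all $r\ge k$, Pavez-Signé, Sanhueza-Matamala and Stein [15] proved that

$$\delta(H)\ge\Big(1-\frac1{\binom{r-1}{k-1}+\binom{r-2}{k-2}}+o(1)\Big)n$$

suffices. They left open whether this is optimal, and pointed to a gap of order $\ln r$ in $1-\delta(H)/n$ between their bound and the known constructions.

Put

$$p_r:=\frac{(k-2)\ln r}{\binom r{k-1}}.$$

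Our first main result concerns odd uniformity.

**Theorem 1.1.** *Let $k\ge3$ be odd and let $c>0$. There is $C>0$ such that the following hold for all sufficiently large $r$ and all $n\ge n_0(r)$.*

1. *If $c<2^{k-1}$, then every $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1-cp_r)n$ has a $K_r$-cycle missing at most $Cr^{-(k+1)/2}(\ln r)\,n$ vertices.*
2. *If $c>k$, then some $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1-cp_r)n$ has at least $C^{-1}r^{-(k+1)/2}(\ln r)\,n$ vertices that lie in no clique of order $r$.*
3. *If $c>2^{k-1}$, then some $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1-cp_r)n$ has no $K_r$-cycle on more than $r^{2-k}n$ vertices.*

So for $k<c<2^{k-1}$ we obtain the exact order of the number of missed vertices. Our second result concerns spanning cycles.

**Theorem 1.2.** *Let $k\ge3$ and $c>0$. The following hold for all sufficiently large $r$ and all $n\ge n_0(r)$.*

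1. *If $c<1$, then every $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1-cp_r)n$ contains the $(r-k+1)$th power of a tight Hamilton cycle.*
2. *If $k$ is even and $c>1$, then some $n$-vertex $k$-graph $H$ with $\delta(H)\ge(1-cp_r)n$ has no $K_r$-cycle on more than $r^{2-k}n$ vertices.*

Together the theorems give a sharp threshold in every uniformity.

**Corollary 1.3.** *Fix $k\ge3$ and $0<\alpha<1$. As $r\to\infty$, the relative codegree threshold for a $K_r$-cycle on at least $\alpha n$ vertices is $1-(c_k+o(1))p_r$, where $c_k=1$ for even $k$ and $c_k=2^{k-1}$ for odd $k$. For even $k$ this also holds with $\alpha=1$.*

### 1.2 Lower bounds and clique tilings

The codegree threshold for a single $K_r$ is $1-\Theta(p_r)$, by Lo and Zhao [12]. For $K_r$-factors, Delcourt, Henderson, Lesgourgues and Postle [4] came within a factor $(\ln r)^{1/(k-1)}$ of this order, and Lebedev [11] attained it. The leading constant is unknown in both problems. We can determine it for cycles because of a further obstruction: beyond $c_k$, cliques may be plentiful and yet fall into many small components.

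For odd $k$, Theorem 1.1 shows that almost spanning $K_r$-cycles appear before $K_r$-factors, by a factor of at least $2^{k-1}/k$ in $1-\delta(H)/n$. Nothing similar happens in graphs.

One case remains open. For odd $k$ and spanning cycles, we only place the critical value of $c$ in $[1,k]$. Narrowing this interval appears to require new bounds on the independence number of partial Steiner systems. We also do not decide whether factors and powers of Hamilton cycles have the same threshold, a question recorded in [4].

## 2. Proof overview

We construct a random clique on slightly more than $r$ vertices. It covers the vertices almost uniformly, and its possible outcomes are joined by many $K_r$-paths. Standard tiling and absorption arguments [17, 15] then give the cycle. The construction has three steps.

1. *Connections.* We fix a sequence of overlapping cliques, made of blocks, in which each block has little more than one clique's worth of earlier neighbours. Its two ends will be embedded independently. They are usually joined, so nearly all outcomes lie in one component.
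2. *Selection.* We embed the blocks by a random process with martingale weights. Such processes were used by Martinsson and Steiner [13] and by Allen, Dhawan and Noel [1]. For uncrowded hypergraphs they reach the optimal greedy constant [5, 6]. Our host may have many short cycles, and we control their effect by a moment bound.
3. *Doubling.* For odd $k$ we select only about $r/2$ vertices and replace each by two similar ones. This gains the factor $2^{k-1}$. A set of odd size cannot consist of such pairs alone, so the codegree condition controls the new $k$-sets that contain a pair. The remaining defects are repaired by one round of resampling, in the spirit of Moser and Tardos [14].

The constructions in Section 9 are blow-ups of random hypergraphs, as in [10, 12]. Their analysis adapts the overlap arguments of Rahman and Virág [16] and Wein [19].

## 3. Tools

We use the usual hierarchy notation $a\ll b$. A *non-edge* of $H$ is a $k$-set that is not an edge. If $\delta(H)\ge(1-p)n$, then every $(k-1)$-set lies in at most $pn$ non-edges.

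The symbols $O(\cdot)$ and $o(\cdot)$ refer to $r\to\infty$, and $\tilde O(\cdot)$ also hides powers of $\ln r$. We write $o_n(1)$ for a quantity that tends to zero as $n\to\infty$ with all other parameters fixed.

### 3.1 Regularity

An *array* on a set $I$ assigns a colour from $[\ell]$ to every nonempty subset of $I$ of size at most $k$. Given an array on $V$, each injection $I\to V$ induces an array on $I$.

We use the hypergraph regularity and counting lemmas in the form of Elek and Szegedy [7]; see also [18]. The statement is their Euclidean correspondence with every coordinate cut into $\ell$ equal intervals.

**Lemma 3.1.** *Let $\xi>0$, and let $(H_n)$ be a sequence of $k$-graphs of orders $n\to\infty$. After passing to a subsequence, there are an integer $\ell$, arrays on the sets $V(H_n)$, and a permutation-invariant set $W$ of arrays on $[k]$ with the following properties.*

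- **(R1)** *For all but at most $\xi n^k$ ordered $k$-tuples of distinct vertices, the tuple is a non-edge if and only if its array lies in $W$.*
- **(R2)** *For each fixed finite $I$, the array induced by a uniformly random injection $I\to V(H_n)$ converges in distribution to a uniformly random array.*

Let $I'\subseteq I$. Applying (R2) to $I$, and to two copies of $I$ glued along $I'$, gives the first two moments of the number of extensions from $I'$ to $I$. Chebyshev's inequality then yields the following.

- **(R3)** If $\phi$ is uniform among the injections inducing an array $\alpha$ on $I$, then $\phi|_{I'}$ is within total variation distance $o_n(1)$ of uniform among the injections inducing $\alpha|_{I'}$.

### 3.2 Blow-ups

A *$t$-box* in $V^N$ is a product of $N$ disjoint $t$-sets. By *supersaturation* [8], for all $N,t,\gamma$ there is $\gamma'>0$ such that, for large $n=|V|$, any $\gamma n^N$ tuples in $V^N$ contain at least $\gamma'n^{Nt}$ such boxes.

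In a fractional matching, the *load* of a vertex is the total weight of the edges containing it.

**Lemma 3.2.** *Let $1/n\ll\gamma,1/t,1/C,1/r$. Suppose an $n$-vertex $r$-graph has a fractional matching with all weights at most $Cn^{1-r}$ and with loads summing to $m$. Then it contains vertex-disjoint $t$-boxes covering at least $m-\gamma n$ vertices.*

*Proof.* Take $\varepsilon'\ll d\ll\gamma,1/C,1/r$ and apply the weak hypergraph regularity lemma with parameter $\varepsilon'$. The edges outside regular tuples of density at least $d$ carry total load at most $\gamma n/2$.

From each remaining tuple, of total weight $x$ say, greedily remove $\lfloor(1-\varepsilon')x/t\rfloor$ disjoint boxes. Every cluster always keeps an $\varepsilon'$-fraction of its vertices, so regularity and supersaturation supply the next box. ∎

## 4. Connections

We start with the pattern that we will embed.

**Lemma 4.1.** *For every $T\ge2$ there are a graph $Q$ on some set $[J]$, cliques $Q_0,\dots,Q_h$ of order $T$ in $Q$, and disjoint sets $A\supseteq Q_0$ and $B\supseteq Q_h$ such that*

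- **(Q1)** *every vertex has at most $T$ smaller neighbours;*
- **(Q2)** *$|Q_i\cap Q_{i+1}|\ge T-1$ for all $i$;*
- **(Q3)** *$A\cup B$ is an initial segment of $[J]$, there are no edges between $A$ and $B$, all neighbours of $Q_0$ lie in $A$, and all neighbours of $Q_h$ lie in $B$.*

*Proof.* Let each of $A$ and $B$ span the $(T-1)$th power of a path on $2T$ vertices. Let $Q_0$ and $Q_h$ consist of the first $T$ vertices of these paths. It remains to join the last $T$ vertices of $A$ to the last $T$ vertices of $B$.

We show by induction on $T-|K\cap K'|$ that any two $T$-cliques $K,K'$ can be joined as in (Q2) by adding new vertices. Each new vertex will have at most $T$ earlier neighbours, all of them new or in $K\cup K'$.

Let $I=K\cap K'$. We may assume $|I|\le T-2$. Choose $a\in K\setminus I$ and $a'\in K'\setminus I$, and add a vertex $z$ adjacent to $I\cup\{a,a'\}$. Using new vertices, extend $I\cup\{a,z\}$ and $I\cup\{a',z\}$ to $T$-cliques $K_1$ and $K_2$. Apply induction to $(K,K_1)$, $(K_1,K_2)$ and $(K_2,K')$. ∎

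Two ordered $r$-tuples in an $n$-vertex $k$-graph are *$\zeta$-linked* if, for some $j\le1/\zeta$, at least $\zeta n^j$ $K_r$-paths on $2r+j$ vertices start with the first tuple and end with the second. Two cliques of order at least $r$ are *$\zeta$-linked* if every ordered $r$-tuple in one is $\zeta$-linked to every ordered $r$-tuple in the other.

**Lemma 4.2.** *Let $I_0,\dots,I_h\subseteq[N]$ satisfy $|I_i\cap I_{i+1}|\ge r+1$ and $I_0\cap I_h=\emptyset$, and let $1/n\ll\zeta\ll\gamma,1/N,1/h$. In any $n$-vertex $k$-graph, there are at most $\gamma n^N$ injections $\phi$ from $[N]$ such that all $\phi(I_i)$ are cliques but $\phi(I_0)$ and $\phi(I_h)$ are not $\zeta$-linked.*

*Proof.* Call a sequence of indices a *walk* if any $r$ consecutive terms are distinct and lie in one $I_i$. An ordered $r$-tuple in $I_i$ may be followed by the same tuple with one entry replaced by an unused index of $I_i$. Hence any ordered $r$-tuple $\mathbf a$ in $I_0$ is joined to any ordered $r$-tuple $\mathbf b$ in $I_h$ by a walk. Fix one, with $2r+j$ terms.

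Suppose that, for $\gamma'n^N$ of the injections with all $\phi(I_i)$ cliques, the tuples $\phi(\mathbf a)$ and $\phi(\mathbf b)$ are not $\zeta$-linked. By supersaturation these injections contain $\gamma''n^{N(2r+j)}$ boxes of side $2r+j$. Following the walk in each box, we obtain at least $\gamma''n^{2r+j}$ distinct $K_r$-paths on $2r+j$ vertices whose ends are not $\zeta$-linked.

There are at most $\zeta n^{2r+j}$ such paths, which is a contradiction for small $\zeta$. Summing over $\mathbf a$ and $\mathbf b$ proves the lemma. ∎

## 5. Selecting cliques

Let $Q$ be given by Lemma 4.1. For a large integer $b$, put $\kappa=\lceil b^{k-2-\varepsilon}\rceil$ and $U=[J]\times[\kappa b]$. In this section asymptotic notation refers to $b\to\infty$.

We call the members of $U$ *elements* and order them lexicographically. The sets $\{j\}\times[\kappa b]$ are the *blocks*, and we identify a set of vertices of $Q$ with the union of its blocks. A $k$-set of elements is *relevant* if its blocks are pairwise equal or adjacent in $Q$. A set $S\subseteq U$ is *balanced* if it has $(1\pm\eta)b$ elements in each block.

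**Lemma 5.1.** *Let $1/b\ll\eta,\varepsilon,1/T,1/k$ with $\varepsilon<1/10$. Let $\Omega$ be a finite set and let $E\subseteq\Omega^k$ be permutation-invariant. Suppose every $(k-1)$-tuple has at most $q|\Omega|$ extensions in $E$, where*

$$\lambda:=\frac{q\,((T+1)b)^{k-1}}{(k-1)!}\le(k-2-4\varepsilon)\ln b .$$

*Give the elements independent uniform values $\omega_u\in\Omega$. Then there is a random set $S\subseteq U$ such that*

- **(S1)** *no relevant subset of $S$ has its tuple of values in $E$;*
- **(S2)** *given all values, $\Pr[X\subseteq S]\le(1+o(1))\kappa^{-|X|}$ whenever $|X|\le\ln^3b$;*
- **(S3)** *for each $u$, given $\omega_u$, we have $\Pr[u\in S\text{ and }S\text{ is balanced}]\ge(1-\eta)/\kappa$;*
- **(S4)** *the values and selections in $A$ are independent of those in $B$.*

*Proof.* Let $\Gamma$ be the $k$-graph of relevant sets whose values form a tuple in $E$. Put $\Lambda=(k-2-3\varepsilon)\ln b$ and $\theta=b^{-\varepsilon/4}$.

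*The process.* Every element starts with weight $w(u)=1/\kappa$, and all counters start at zero. We treat the elements in order. When we reach $x$, let $\bar w(x)$ be its current weight. We say that $x$ *threatens* a later element $v$ if some edge of $\Gamma$ has $x,v$ as its last two elements and all its other elements have been selected. We then perform three stages.

1. Add $\bar w(x)$ to a counter $Y(v)$ for each threatened $v$, and to a counter $Y(v,v')$ for each pair $v'<v$ of threatened elements.
2. *Discard* each later $v$ with $Y(v)>\Lambda$ or with $Y(v,v')>\theta$ for some $v'<v$, by setting $w(v)=0$.
3. With probability $\bar w(x)$, select $x$, set $w(x)=1$, and set $w(v)=0$ for each threatened $v$. Otherwise set $w(x)=0$ and divide the weight of each threatened $v$ by $1-\bar w(x)$.

By induction, every untreated element has weight at most $\kappa^{-1}\exp(\Lambda/(1-b^{-\varepsilon}))\le b^{-\varepsilon}$. So the process is well defined. Let $S$ be the set of selected elements. Then (S1) is immediate, and (S4) follows from (Q3).

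*An upper bound.* Fix the values. We claim that for $|X|\le\ln^3b$ and any stopping times $\sigma_u$,

$$\mathbf E\prod_{u\in X}w_{\sigma_u}(u)\le(1+o(1))\kappa^{-|X|}.\tag{5.1}$$

Follow the product of the weights, freezing each at its stopping time. Stage 2 can only decrease it. Suppose that in stage 3 for $x$, exactly $j$ unfrozen members of $X$ of positive weight are threatened. If $j=0$, the expected product is unchanged. If $j\ge1$, the product vanishes when $x$ is selected, so its expectation grows by a factor of at most

$$(1-\bar w(x))^{1-j}\le\exp\Big(2\tbinom j2\bar w(x)\Big).$$

Because of stage 2, each pair in $X$ contributes at most $\theta$ to $\sum_x\binom j2\bar w(x)$. The total factor is therefore at most $\exp(|X|^2\theta)=1+o(1)$. This proves (5.1), and with it (S2).

*A lower bound.* Fix $u$ and condition on $\omega_u$ only. Let $R=\{u\}$ or $R=\{u,u'\}$. We claim that

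$$\Pr[R\subseteq S]\ge(1-o(1))\kappa^{-|R|}.\tag{5.2}$$

Let $\sigma$ be the first time, just after a stage 1, at which a member of $R$ is about to be discarded or one member of $R$ threatens the other. Until then $\Pi=\prod_{v\in R}w(v)$ is a submartingale. So it suffices to show that $\mathbf E[\Pi_\sigma;\,\sigma<\infty]=o(\kappa^{-|R|})$.

For a $(k-1)$-set $f$ with last element $x$, let $M(f)$ be $\bar w(x)$ times the indicator that, by time $\sigma$, we have reached $x$ and selected the rest of $f$. At time $\sigma$, the counter $Y(v)$ is at most the sum of $M(f)$ over all edges $f\cup\{v\}$ of $\Gamma$ that end in $v$.

We will expand $\Pi_\sigma$ times a power of such a sum, reading the terms of each product in order. Call an element *old* if it lies in $R$ or in an earlier term, and *new* otherwise. We keep the first appearance of each element, which is bounded by a stopped weight. We bound a later appearance by $b^{-\varepsilon}$ if it is a factor $\bar w(x)$, and by $1$ otherwise. Then we apply (5.1) and average over the values. This gives three rules.

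- A new element has $O(\kappa b)$ choices and contributes $1/\kappa$.
- A $k$-set containing a new element lies in $\Gamma$ with conditional probability at most $q=O(b^{1-k}\ln b)$.
- An old last element of $f$ contributes $b^{-\varepsilon}$.

Put $L=\lceil\ln b\rceil$, so that old elements have $\tilde O(1)$ choices. There are four ways in which $\sigma$ can be finite, and we treat them in turn.

(a) *$Y(v)>\Lambda$ for some $v\in R$.* In each of the $L$ factors of $Y(v)^L$, the terms with only new elements contribute at most $\lambda$, by (Q1). Those with both old and new elements contribute $\tilde O(b^{k-2}q)$, and those with only old elements contribute $\tilde O(b^{-\varepsilon})$. Thus $\mathbf E[\Pi_\sigma Y(v)^L]\le2\kappa^{-|R|}(\lambda+1)^L$. Since $((\lambda+1)/\Lambda)^L=o(1)$, Markov's inequality settles this case.

Next, write $Y(v,v')\le Y_1(v,v')+Y_2(v,v')$. Here $Y_1$ counts the threats in which one set $f$ forms an edge with both $v$ and $v'$. The sum $Y_2$ runs over pairs of edges $f\cup\{v\}$, $f'\cup\{v'\}$ such that $f\ne f'$ and $f,f'$ have the same last element.

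(b) *$Y_1(v,v')>\theta/2$ for some $v\in R$ and some $v'$.* One of $v,v'$ differs from $u$, and so does some element of $f$. Both sets therefore lie in $\Gamma$ with probability at most $q^2$. Hence

$$\sum_{v'}\mathbf E[\Pi_\sigma Y_1(v,v')]=O(\kappa^{-|R|}\cdot\kappa b\cdot b^{k-1}q^2)=\tilde O(b^{-\varepsilon}\kappa^{-|R|}),$$

and Markov's inequality applies.

(c) *$Y_2(v,v')>\theta/2$ for some $v\in R$ and some $v'$.* Condition also on $\omega_{v'}$, and consider one factor of $Y_2^L$. The terms with no new element contribute $\tilde O(b^{-\varepsilon})$. If $f$ and $f'$ have the same nonempty set of new elements, then this set has size at most $k-2$, and these terms contribute $\tilde O(b^{k-2}q)$. Otherwise, say $f'$ has a new element outside $f$. Then $f$ contributes $\tilde O(1)$, and $f'$, which meets $f$, contributes $\tilde O(b^{k-2}q)$.

It follows that $\mathbf E[\Pi_\sigma Y_2^L]\le2\kappa^{-|R|}b^{-\varepsilon L/2}$. Markov's inequality and a union bound over $v'$ settle this case.

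(d) *One member of $R$ threatens the other.* This needs an edge through $R$ whose other $k-2$ elements are selected. The contribution is $O(b^{k-2}q\,\kappa^{-2})$.

This proves (5.2). Now condition also on $u\in S$. By (5.2) and (S2), the number of selected elements in any block has mean at least $(1-o(1))b$ and second moment at most $(1+o(1))b^2$. Chebyshev's inequality gives (S3). ∎

## 6. Doubling

In Sections 6–8 we prove Theorem 1.1(1) and Theorem 1.2(1) together. Let $\tau=2$ for the former, so that $k$ is odd, and let $\tau=1$ for the latter. Then $c<\tau^{k-1}$. Choose

$$1/r\ll\eta'\ll\eta\ll\varepsilon\ll1/k,\ \tau^{k-1}-c,$$

and set

$$p=cp_r,\quad q=(1+3\varepsilon)p,\quad T=\lceil1/\varepsilon\rceil+1,\quad b=\Big\lceil\frac{(1+3\varepsilon)r}{\tau(T-1)}\Big\rceil,\quad s=\tau Tb.$$

Since $(T+1)b\le(1+6\varepsilon)r/\tau$, the inequality in Lemma 5.1 holds. Take $0<\xi\ll1/r$ if $\tau=2$, and $\xi=0$ if $\tau=1$.

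Fix a sequence of $k$-graphs $H=H_n$ with $\delta(H)\ge(1-p)n$ and $n\to\infty$, and write $V=V(H)$. It suffices to find the required cycles along a subsequence.

Each element of $U$ has $\tau$ *copies*, and $N=\tau|U|$ is the total number of copies. A *placement* consists of a set $S\subseteq U$ and a map $\phi$ from the copies to $V$.

Given $Z\subseteq V$, we clean each $Q_i$ as follows. First delete the copies of elements of $S\cap Q_i$ that are mapped into $Z$. A *conflict* is a set of $k$ remaining copies of elements of $S\cap Q_i$ whose image is a non-edge. Delete one copy from each conflict by a fixed rule, taking a copy of an element that appears twice in the conflict whenever there is one.

The images of the surviving copies form a clique $K_i$. The placement *succeeds* if $\phi$ is injective, $S$ is balanced, and at most $\varepsilon r$ copies are deleted in total. In that case, by (Q2),

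$$|K_i\cap K_{i+1}|\ge(1+\varepsilon)r\quad\text{and}\quad|K_i|\le(1+\eta)s\le2r.\tag{6.1}$$

**Lemma 6.1.** *Along a subsequence there are a constant $C_0$ independent of $n$, sets $Z\subseteq V$, and random placements with the following properties. We have $Z=\emptyset$ if $\tau=1$, and $|Z|=O(r^{-(k+1)/2}\ln r)\,n$ if $\tau=2$. Moreover:*

- **(P1)** *Each map $\phi$ has probability at most $C_0n^{-N}$.*
- **(P2)** *The restrictions of the placement to $Q_0$ and to $Q_h$ are independent, up to total variation distance $o_n(1)$.*
- **(P3)** *Let $a$ be a copy of $u\in Q_0$ and let $X\subseteq V$. Put $F=\{u\in S,\ \phi(a)\in X\}$ and $\rho=|X|/(\kappa n)$. Then $\Pr[F]\le(1+\eta)\rho+o_n(1)$. If $X\cap Z=\emptyset$, then*
$$\Pr[F,\ \text{success},\ a\text{ survives in }Q_0]\ge(1-3\eta)\rho-\xi-o_n(1).$$

*Proof.* If $\tau=1$, apply Lemma 5.1 with $\Omega=V$ and with $E$ the set of ordered non-edges, and put $\phi(u)=\omega_u$. There are no conflicts, and $\phi$ is injective with probability $1-o_n(1)$. The lemma follows. From now on let $\tau=2$.

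*Step 1: Regularity.* Take $\xi_0\ll\xi_1\ll\xi$ and apply Lemma 3.1 with $\xi_0$. For an array $\beta$ on $k-1$ points, let $d(\beta)$ be the proportion of its extensions to $k$ points that lie in $W$.

By (R1), (R2) and the codegree condition, the average of $\max\{d(\beta)-p,0\}$ is at most $\xi_0$. So at most a proportion $\xi_0/(\varepsilon p)$ of the arrays $\beta$ have $d(\beta)>(1+\varepsilon)p$. Remove from $W$ every array that restricts to such a $\beta$ on some $k-1$ points. Now

$$d(\beta)\le(1+\varepsilon)p\quad\text{for every }\beta,\tag{6.2}$$

and at most $\xi_1n^k$ ordered non-edges have their array outside $W$.

For $\mathbf i\in[\ell]^k$, let $g(\mathbf i)$ be the proportion of the arrays with singleton colours $\mathbf i$ that lie in $W$. Apply Lemma 5.1 with $\Omega=[\ell]$ and $E=\{\mathbf i:g(\mathbf i)>1-\varepsilon\}$. This is allowed, by (6.2) and Markov's inequality. We obtain values $\omega_u$ and a set $S$.

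*Step 2: Repair.* The *ideal array* on the copies gives both copies of $u$ the colour $\omega_u$, and colours all larger sets uniformly and independently. A *transversal* of a set of elements consists of one copy of each element. A relevant set $e\subseteq S$ is *spoilt* if one of its $2^k$ transversals has its array in $W$.

Given the values, we apply the Cauchy–Schwarz inequality $k$ times, doubling one element at a time. Together with (S1), this shows that $e$ is unspoilt with probability at least $\varepsilon^{2^k}$.

Draw an ideal array. For each relevant $e\subseteq S$, also draw an independent ideal array $y^e$ on the copies of $e$, with the same values, conditioned on $e$ being unspoilt.

Now consider any set of at least two elements that lies in a spoilt set. Let $e$ be the first spoilt set containing it, in a fixed order, and recolour its transversals according to $y^e$. We say that $e$ *supplies* these colours. The result is the *repaired array*. It satisfies the following two bounds.

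- **(A)** For any set $f$ of at most $k$ elements, the probability that $f\subseteq S$ and that the repaired array on its copies has a given property is $O(\kappa^{-|f|})$ times the probability of this property for the ideal array with random values.
- **(B)** Given $\omega_u$, the expected number of sets that are spoilt in the repaired array, counted on the event $u\in S$, is $\tilde O(1/\kappa)$. For sets containing $u$ it is $o(1/\kappa)$.

To prove these, we sum over the list $e_1,\dots,e_j$ of sets that supply colours inside $f$, and over which of them supplies which subset. Here $j\le2^k$, and each $e_i$ shares at least two elements with $f$.

Every subset of $f\cap e_i$ with at least two elements is recoloured. So, given the values and $S$, the array specified on $f$ is independent of the events that the $e_i$ were spoilt. Its law is at most $\varepsilon^{-2^kj}$ times the ideal law, so we may replace it by an independent ideal array at a cost of $O(1)$. We then apply (S2), which gives a factor $1/\kappa$ for each element involved.

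Expose $f,e_1,\dots,e_j$ in order. By (6.2), a set $e_i$ with a new element is spoilt with conditional probability at most $2^kq$. It has at most $k-2$ new elements, so it contributes $O(b^{k-2}q)=o(1)$. A set with no new element has $O(1)$ choices. This proves (A).

For (B), a set $f$ that is spoilt after the repair must receive a colour from some $e_1\ne f$. We count $u$ as old and distinguish three cases.

- If $u\in f$, then $f$ and $e_1$ contribute $O(b^{k-1}q\cdot b^{k-2}q)=o(1)$.
- If $u\in e_1\setminus f$, the same bound holds on exposing $e_1$ first.
- Otherwise they contribute $O(b^kq\cdot b^{k-2}q)=\tilde O(1)$.

This proves (B).

*Step 3: Placement.* Let $\phi$ be a uniformly random injection that induces the repaired array. Then (P1) follows from (R2).

By (Q3), the repair inside $Q_0$ depends only on choices made in $A$, and the repair inside $Q_h$ only on choices made in $B$. The colours of sets that meet both $Q_0$ and $Q_h$ are untouched. So (S4), (R2) and (R3) give (P2).

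By (R3), given $S$ and the array, $\phi(a)$ is nearly uniform among the vertices of colour $\omega_u$. Hence (S2) and (S3) give

$$\Pr[F]\le(1+\eta)\rho+o_n(1),\qquad\Pr[F,\ S\text{ balanced}]\ge(1-\eta)\rho-o_n(1).$$

A *twin pair* is a uniformly random vertex together with a uniformly random vertex of the same colour. By (A), (R2) and (R3), for any set $f$ of at most $k$ elements, an event about the images of its copies occurs together with $f\subseteq S$ with probability at most $O(\kappa^{-|f|})$ times its probability for independent twin pairs, plus $o_n(1)$.

Let $\psi(v)$ be the probability that $v$ forms a non-edge with $(k-1)/2$ independent twin pairs. The codegree condition shows that $\psi$ has average at most $p$. Put

$$Z=\{v:\psi(v)>\eta'b^{-(k-3)/2}\}.$$

Then $|Z|\le pb^{(k-3)/2}n/\eta'=O(r^{-(k+1)/2}\ln r)\,n$.

*Step 4: Deletions.* Let $X\cap Z=\emptyset$. We bound the expected number of deletions on the event $F$, omitting terms $o_n(1)$. Since $k$ is odd, in every conflict some element appears exactly once. So the following list is complete.

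- *Copies mapped into $Z$.* These contribute $O(1+b|Z|/n)\rho=o(b)\rho$, and $a$ is not among them.
- *Transversal conflicts with array outside $W$.* The probability that one exists at all is $O(b^k\xi_1)\le\xi$.
- *Other transversal conflicts.* By (B) these contribute $\tilde O(\rho)$, and those involving $u$ contribute $o(\rho)$.
- *Non-transversal conflicts in which an element other than $u$ appears exactly once.* These involve at most $k-1$ elements. For independent twin pairs, the single copy is uniform and independent of the rest, so it completes a non-edge with probability at most $p$. They contribute $O(b^{k-1}p)\rho=\tilde O(\rho)$, and those involving $u$ contribute $O(b^{k-2}p)\rho=o(\rho)$.
- *Conflicts made of one copy of $u$ and $(k-1)/2$ doubled elements.* The copy of $u$ is not mapped into $Z$, so these contribute $O(b^{(k-1)/2})\,\eta'b^{-(k-3)/2}\rho=O(\eta'b)\rho$. The implied constant does not depend on $\eta'$. By our rule these conflicts do not delete $a$.

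Outside the event of probability at most $\xi$, the probability that $F$ holds and $a$ is deleted is thus $o(\rho)$. By Markov's inequality, the probability that $F$ holds and more than $\varepsilon r$ copies are deleted is at most $\eta\rho$. This proves (P3). ∎

## 7. A random clique

Put $\delta_0=0$ if $\tau=1$, and $\delta_0=|Z|/n+r^{-k}$ if $\tau=2$.

**Proposition 7.1.** *There are a constant $C_1$ independent of $n$ and a random set $K\subseteq V$ with the following properties, for large $n$ in the subsequence.*

- **(K1)** *Either $K=\emptyset$, or $K$ is a clique with $(1+\varepsilon)r\le|K|\le2r$.*
- **(K2)** *$\Pr[X\subseteq K]\le C_1n^{-|X|}$ for all $X\subseteq V$.*
- **(K3)** *$\Pr[v\in K]\le(1+2\eta)s/n$ for all but $o_n(1)n$ vertices, and $\Pr[v\in K]\ge(1-50\eta)s/n$ for all but $(\delta_0+o_n(1))n$ vertices.*
- **(K4)** *For each $\gamma>0$ there are $\zeta>0$ and a family $\mathcal C(\gamma)$ of cliques with $\Pr[K\ne\emptyset,\ K\notin\mathcal C(\gamma)]\le\gamma$. Any two disjoint ordered $r$-tuples, each inside a member of $\mathcal C(\gamma)$, are $\zeta$-linked. The family grows as $\gamma$ decreases.*
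- **(K5)** *If $\tau=1$, then for every vertex $v$, with probability at least $1/2$, some $r$-subset of $K\setminus\{v\}$ forms a clique with $v$.*

*Proof.* Let $\mathbf A$ be the restriction of the placement to $Q_0$. Call $\mathbf A$ *good* if $\Pr[\text{success}\mid\mathbf A]\ge0.9$. Put $K=K_0$ if $\mathbf A$ is good, and $K=\emptyset$ otherwise. Then (K1) follows from (6.1), and (K2) follows from (P1).

For (K3), let $X\cap Z=\emptyset$, and let $F'$ be the event that $F$ holds and $a$ survives in $Q_0$. This event is determined by $\mathbf A$. So, by (P3),

$$\Pr[F',\ \mathbf A\text{ not good}]\le10\Pr[F',\ \text{failure}]\le40\eta\rho+10\xi+o_n(1).$$

Summing over the $s\kappa$ copies in $Q_0$ gives

$$\mathbf E|K\cap X|\ge(1-43\eta)s|X|/n-11s\kappa\xi-o_n(1).$$

Also $\mathbf E|K\cap X|\le(1+\eta)s|X|/n+o_n(1)$ for every $X\subseteq V$. Applying these inequalities to the sets of vertices that violate the two bounds in (K3) proves (K3).

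For (K4), let $\mathcal C_{\zeta'}$ consist of the cliques that are $\zeta'$-linked to the random clique $K_h$ with probability at least $2/3$. The surviving copies have a bounded number of possible patterns. So by (6.1), (P1) and Lemma 4.2, we can choose $\zeta'$ such that

$$\Pr[\text{success},\ K_0\text{ and }K_h\text{ not }\zeta'\text{-linked}]\le\gamma/20 .$$

With probability at least $1-\gamma/2$, this event has conditional probability at most $0.1$ given $\mathbf A$. By (P2), with probability $1-o_n(1)$, the law of $K_h$ given $\mathbf A$ is within distance $0.1$ of its unconditional law. If both statements hold and $\mathbf A$ is good, then $K\in\mathcal C_{\zeta'}$. We take $\mathcal C(\gamma)=\mathcal C_{\zeta'}$, choosing $\zeta'$ monotone in $\gamma$.

Any two members of $\mathcal C(\gamma)$ are both $\zeta'$-linked to $K_h$ with probability at least $1/3$. By (P1), a positive proportion of all ordered $r$-tuples are therefore linked to both. Concatenate paths through these tuples and fix the most frequent pair of lengths. Only an $o_n(1)$ proportion of the resulting sequences repeat a vertex. This proves (K4).

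For (K5), note that $|K|\le(1+\eta)s$ and (K3) give $\Pr[K\neq\emptyset]\ge0.9$. By (S2) and the codegree condition, the expected number of non-edges formed by $v$ and $k-1$ vertices of $K$ is $O(b^{k-1}p)=O(\ln r)$. So with probability at least $1/2$, the set $K$ is nonempty and there are fewer than $\varepsilon r-1$ such non-edges. Remove from $K$ one vertex of each of them, and also $v$ if it is present. ∎

## 8. Powers of tight cycles

*Proof of Theorem 1.1(1) and Theorem 1.2(1).* Let $K$ be as in Proposition 7.1. Let $\zeta_1$ be given by (K4) for $\gamma=1/10$. Choose constants

$$\gamma_2\ll\gamma_1\ll\beta\ll\zeta_1,1/C_1,1/r .$$

Let $\zeta_2$ be given by (K4) for $\gamma_2$, and let $1/t\ll\zeta_2,\gamma_2$.

*Step 1: Reservoir and absorbing path.* Put each vertex into a set $R$ independently with probability $\gamma_2$. By McDiarmid's inequality we may fix $R$ with $|R|\le2\gamma_2n$ such that the following holds. Any two $\zeta_2$-linked tuples are joined, for some $j\le1/\zeta_2$, by at least $\zeta_2\gamma_2^jn^j/2$ $K_r$-paths with $j$ internal vertices, all in $R$.

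If $\tau=2$, let $P_0$ be empty. Suppose $\tau=1$, and let $v\in V$. By (K2), (K4) and (K5), at least $n^r/(3C_1)$ sets of size $r$ lie inside members of $\mathcal C(1/10)$ and form a clique with $v$.

Each $2$-box among these sets gives a $K_r$-path $a_1\cdots a_ra_1'\cdots a_r'$. It remains a $K_r$-path when $v$ is inserted in the middle, and we call it an *absorber* for $v$. By supersaturation every vertex has at least $\beta n^{2r}$ absorbers.

Choose each $2r$-tuple independently with probability $\gamma_1n^{1-2r}/2$. Remove the chosen tuples that are not absorbers, that meet $R$, or that meet another chosen tuple. By Chernoff's and Markov's inequalities, we can obtain at most $\gamma_1n$ disjoint absorbers, among them at least $\beta\gamma_1n/4$ for each vertex. Using (K4), join them greedily into one $K_r$-path $P_0$ that avoids $R$ and has at most $\sqrt{\gamma_1}\,n$ vertices.

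*Step 2: A fractional matching.* Let $D$ consist of $R$, the vertices of $P_0$, and the vertices that violate the upper bound in (K3). Put $K'=K$ if $K\in\mathcal C(\gamma_2)$ and $K\cap D=\emptyset$. Otherwise put $K'=\emptyset$.

By (K2), the condition $K\cap D=\emptyset$ costs each $v\notin D$ a probability of at most $\eta s/n$. The condition $K\in\mathcal C(\gamma_2)$ costs at most $2r\gamma_2$ in total over all vertices. Hence $\Pr[v\in K']\ge(1-52\eta)s/n$ for all but $(\delta_0+\sqrt{\gamma_2})n$ vertices outside $D$. For every vertex this probability is at most $(1+2\eta)s/n$.

When $K'\neq\emptyset$, mark a uniformly random set of $|K'|-r$ of its vertices. Each vertex of $K'$ is marked with probability at least $\varepsilon/2$. Drop each marked vertex $v$ with a suitable probability depending only on $v$. Since $\eta\ll\varepsilon$, we can arrange that the resulting set $K''$ satisfies

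$$\Pr[v\in K'']=\min\{\Pr[v\in K'],\ (1-52\eta)s/n\}\quad\text{for every }v.$$

The set $K''$ is empty or has at least $r$ vertices. Give each of its $r$-subsets weight $\binom{|K''|-1}{r-1}^{-1}$, take expectations, and divide by $(1-52\eta)s/n$. This is a fractional matching on $r$-sets that avoid $D$ and lie inside members of $\mathcal C(\gamma_2)$. All but $(\delta_0+\sqrt{\gamma_2})n$ vertices outside $D$ have load $1$. By (K2), all weights are at most a constant times $n^{1-r}$.

*Step 3: Finishing.* By Lemma 3.2, disjoint $t$-boxes of such $r$-sets cover all but $(\delta_0+2\sqrt{\gamma_2})n$ vertices outside $D$. Reading its classes cyclically turns each box into a $K_r$-path whose ends lie inside members of $\mathcal C(\gamma_2)$.

There are at most $n/t$ such paths. So we can greedily join them and $P_0$ through $R$ into one $K_r$-cycle. It misses at most $(\delta_0+3\sqrt{\gamma_2})n$ vertices.

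For $\tau=2$ this proves Theorem 1.1(1). For $\tau=1$ we have $\delta_0=0$ and $3\sqrt{\gamma_2}<\beta\gamma_1/4$, so each missed vertex can be inserted into its own absorber. This proves Theorem 1.2(1). ∎

## 9. Constructions

Take $c'<c$ close to $c$. Put $m=r^{k-1}\lceil\ln r\rceil$ and $q=c'p_r$, and let $G$ be the binomial random $k$-graph on $[m]$ with edge probability $q$. Since $qm=\Theta(\ln^2r)$, with probability $1-o(1)$ all codegrees of $G$ are at most $(1+o(1))qm$.

Split $n$ vertices into nearly equal classes indexed by $[m]$. The non-edges of $H$ are

- **(N1)** the $k$-sets that meet $k$ distinct classes forming an edge of $G$, and
- **(N2)** the $k$-sets that meet no class in exactly one vertex.

A $(k-1)$-set can be completed to a non-edge of type (N2) only within a class that it already meets. So it lies in at most $(c'+o(1))p_rn$ non-edges.

The *support* of a clique is the set of classes it meets. Supports are independent in $G$, and a clique has fewer than $k$ vertices in each class.

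*Proof of Theorem 1.1(3) and Theorem 1.2(2).* If $k$ is even, then by (N2) a clique meets fewer than $k/2$ classes more than once. If $k$ is odd, then either it meets every class at most twice, or it meets fewer than $k/2$ classes more than once. So a clique of order $r$ has support of size at least $s$, where $s=r-k^2$ for even $k$ and $s=\lceil r/2\rceil$ for odd $k$.

Put $t=\lceil\varepsilon s\rceil$, with $\varepsilon>0$ small. The assumption on $c$ lets us ensure that

$$q\binom{s-t}{k-1}\ge(1+\varepsilon)(k-2)\ln r .$$

Let $L=\lceil5k/\varepsilon^2\rceil$. A *chain* is a sequence $S_0,\dots,S_L$ of independent $s$-sets in $G$ such that each $S_i$ with $i\ge1$ has exactly $t$ members outside the earlier sets. Each such $S_i$ forbids at least $t\binom{s-t}{k-1}$ further edges. Since $\ln\binom mt=(k-2+o(1))t\ln r$, the expected number of chains is at most

$$m^s\left[\binom mt2^{s+Lt}\exp\Big(-qt\tbinom{s-t}{k-1}\Big)\right]^L\le\exp\big(ks\ln r-L\varepsilon t\ln r/2\big)=o(1).$$

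Fix $G$ with no chain and with the codegree bound above.

Suppose $H$ has a $K_r$-cycle on more than $r^{2-k}n$ vertices. Call any $r$ consecutive vertices of it a *window*. Let $S_0$ be an $s$-subset of the support of a window. Assume $S_0,\dots,S_{i-1}$ have been chosen inside supports of windows, where $i\le L$, and let $X$ be their union.

If every window met fewer than $t$ classes outside $X$, then at least half of the cycle would lie in the classes of $X$. The cycle would then have at most $2(s+Lt)\lceil n/m\rceil<r^{2-k}n$ vertices. So some window meets at least $t$ classes outside $X$.

Start at a window whose support contains $S_{i-1}$, and move along the cycle until this first happens. The number of classes outside $X$ grows by at most one at each step. The window we reach therefore meets at least $t$ classes outside $X$ and at least $s-t$ classes in $X$. This yields $S_i$. Repeating the argument produces a chain, a contradiction. ∎

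*Proof of Theorem 1.1(2).* Choose $c'>k$ and a small $\varepsilon>0$ with $c'(1-\varepsilon)^{k-1}>k$. For $s=\lceil(1-\varepsilon)r\rceil$, the expected number of independent $s$-sets in $G$ is

$$\binom ms(1-q)^{\binom sk}\le\exp\Big(s(k-2)\ln r\,\big(1-c'(1-\varepsilon)^{k-1}/k+o(1)\big)\Big)=o(1).$$

Fix $G$ with no such set and with the codegree bound above.

Put $a=(k-1)/2$ and $t=\lfloor\varepsilon r/k^2\rfloor$. Choose any set $Z$ of

$$\big\lfloor(c-c')p_rt^{a-1}n/4\big\rfloor=\Theta(r^{-(k+1)/2}\ln r)\,n$$

vertices. Give each $z\in Z$ an independent random colouring $\chi_z:[m]\to[t]$, and add the following non-edges:

- **(N3)** the $k$-sets made of some $z\in Z$ and two vertices from each of $a$ distinct classes that have the same colour under $\chi_z$.

Consider a vertex that completes a given $(k-1)$-set to a non-edge of type (N3). Either it lies in a class met by that set, or it plays the role of $z$. By Chernoff's inequality, for large $n$ we can fix the colourings so that at most $2|Z|t^{1-a}$ vertices play the role of $z$ for any given set. Hence $\delta(H)\ge(1-cp_r)n$.

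Suppose a clique of order $r$ contains some $z\in Z$. By (N3), its other vertices meet at most $(a-1)t$ classes more than once. Its support then has size at least $r-1-k(a-1)t\ge s$, contrary to the choice of $G$. ∎
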